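\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Struct}{Struct}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dK}{\check K^{-1}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sE}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

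\title{Odd Differential $K$-theory in Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Omega$ model describes the odd differential $K$-theory of a compact manifold by formal differences of structured $\Omega$ vector bundles of unbounded rank. This paper shows that one fixed rank suffices. On any manifold of dimension at most $2n-1$, compact or not, the isomorphism classes of structured $\Omega$ vector bundles of rank $n$ form a group under concatenation of loops, and this group is odd differential $K$-theory. The range is sharp for every $n$.

If only pullbacks of the canonical bundles over $U(n)$ are allowed, as in the original model, the answer is very different. On a compact manifold of dimension $m\geq2$ the least rank that represents every class lies between $\tfrac12\cdot2^{m/2}$ and $3\sqrt2\cdot2^{m/2}+13m$.
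\end{abstract}

\section*{Introduction}

The caloron correspondence of Murray and Stevenson \cite{MS}, in the based form due to Murray and Vozzo \cite{MV}, exchanges framed bundles with connection over $M\times S^1$ for loop group bundles over $M$ with a connection and a Higgs field. Schlegel \cite{S} used it to give an odd counterpart of the Simons--Sullivan model \cite{SS} of even differential $K$-theory. His objects are \emph{structured $\Omega$ vector bundles}, in which the connective data are remembered only up to exactness of a transgression form, the \emph{string potential}. The main theorem of \cite{S} concerns the pullbacks of the canonical structured bundles $\sE(n)\to U(n)$ to a compact manifold $M$. It identifies the rank zero part of their Grothendieck group with the odd differential $K$-theory $\dK(M)$.

Hekmati, Murray, Schlegel and Vozzo \cite{HMSV} extended this theorem to all structured $\Omega$ vector bundles, again for compact $M$ and after group completion. The parallel model of Tradler, Wilson and Zeinalian \cite{TWZ,TWZ2} uses maps into the stable unitary group. Schlarmann \cite{Schl} treated non-compact manifolds by using maps into a Banach completion of that group.

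All of these results are stable. A prescribed differential form is realised by taking a direct sum with one or more summands for each of its monomials \cite{SS,PT,TWZ}, and the rank is allowed to grow as needed. In topological $K$-theory, by contrast, $[M,U(n)]=K^{-1}(M)$ as soon as $\dim M\leq2n-1$. The question addressed here is whether the differential theory has such a stable range, and where it begins.

Write $\Struct_n(M)$ for the set of isomorphism classes of structured $\Omega$ vector bundles of rank $n$. Let $\kappa\colon\Struct_n(M)\to\dK(M)$ send a bundle to the class of its difference with the trivial bundle. This map is constructed for arbitrary $M$ in Section \ref{S:cycles}.

\begin{thmA}
Let $M$ be a manifold of dimension $m$, not necessarily compact, and let $n\geq1$. Concatenation in the loop direction makes $\Struct_n(M)$ a group, and
\[
\kappa\colon\Struct_n(M)\longrightarrow\dK(M)
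\]
is a homomorphism. It is surjective if $m\leq2n$ and an isomorphism if $m\leq2n-1$. For every $n$ both ranges are sharp: $\kappa$ is not surjective for $S^{2n+1}$ and not injective for $S^{2n}$.
\end{thmA}

Thus stabilisation, group completion and compactness can all be removed from the theorems of \cite{S,HMSV}, and the differential refinement costs nothing in rank. The second result determines, up to a constant factor, the rank needed by the bundles used in \cite{S}.

\begin{thmB}
Let $M$ be a non-empty compact manifold of dimension $m\geq2$, and consider the map
\[
C^\infty(M,U(n))\longrightarrow\dK(M),\qquad g\longmapsto\kappa(g^*\sE(n)).
\]
\begin{enumerate}
\item If $n<2^{m/2-1}$, the map is not surjective.
\item If $n\geq2^{\lfloor m/2\rfloor+1}+2^{\lceil m/2\rceil+1}+13m$, the map is surjective. Two maps then have the same image exactly when they are joined, inside $U(n)$, by a homotopy with exact Chern--Simons form.
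\end{enumerate}
\end{thmB}

In particular the model of \cite{TWZ} is realised in a single finite unitary group, whose least possible rank has order exactly $2^{m/2}$.

Several ideas in the proofs come from earlier work. The reduction to monomials and the induction on degree in Theorem A follow \cite{SS,PT,TWZ}. The new point is that the summands can be placed one after another along the loop, inside a single line bundle. The lower bound in Theorem B is the classical jet count from the theory of isometric immersions. The upper bound uses Nash's implicit function theorem and his device of rapid oscillation, together with Gromov's linearisation of the problem of inducing a form \cite[\S3.4.1]{Gr}. Gromov's method was applied to Chern character forms by Datta \cite{D} and to closed integral forms by L\^e \cite{Le}. What gives the correct order of growth here is an estimate for alternating products of matrices, which handles all degrees at once.

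The paper is arranged as follows.

\textbf{Section \ref{S:cycles}.} Structured $\Omega$ vector bundles are described by paths of connections, and the group law and the map $\kappa$ are constructed.

\textbf{Section \ref{S:range}.} Every even form of positive degree is realised as a string potential in rank one. This classifies structured bundles of every rank and gives Theorem A.

\textbf{Section \ref{S:canonical}.} The two bounds of Theorem B are proved.

\textbf{Appendices.} Appendix \ref{app:alg} proves the matrix estimate, and Appendix \ref{app:nm} states the version of the Nash--Moser theorem that is used.

\textbf{Remark on conventions.} Manifolds are second countable and may have corners, and maps are smooth. All $\Omega$ vector bundles are Hermitian, with compatible connective data and unitary isomorphisms. The interval $I=[0,1]$ has coordinate $s$, and $\int_I\alpha=\int_0^1\iota_{\partial_s}\alpha\,ds$ for a form $\alpha$ on $M\times I$. The symbol $\equiv$ denotes equality modulo exact forms. Gauge transformations are written $A^g=g^{-1}Ag+g^{-1}dg$, and $\Ch$ denotes the form $\tr\exp(F/2\pi i)$ of a connection with curvature $F$.

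\section{$\Omega$ vector bundles of fixed rank}\label{S:cycles}

This section collects the required facts about differential $K$-theory and then puts structured $\Omega$ vector bundles in a form that makes their group law visible.

\subsection{Differential $K$-theory and the canonical bundles}

Fix a model of differential $K$-theory defined on all manifolds, such as that of Hopkins and Singer \cite{HS}. As usual $K^{-1}(M)=[M,U]$ and $K^0(M)=[M,\Omega U]$, with $U$ the stable unitary group. The curvature $R$, the underlying class $\delta$ and the action of forms $a$ satisfy $R\circ a=d$. The sequence
\begin{equation}\label{eq:exact}
K^0(M)\xrightarrow{\;ch\;}\Omega^{even}(M)/\operatorname{im}d\xrightarrow{\;a\;}\dK(M)\xrightarrow{\;\delta\;}K^{-1}(M)\longrightarrow0
\end{equation}
is exact, and every $z\in\dK(M\times I)$ obeys the homotopy formula
\begin{equation}\label{eq:homotopy}
z|_{s=1}-z|_{s=0}=a\Big(\int_IR(z)\Big);
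\end{equation}
see \cite{BS} or \cite[Appendix C]{S}.

With $\Theta$ the Maurer--Cartan form of $U(n)$, the odd Chern character is represented by
\[
\tau=\sum_{j\geq0}\frac{c_j}{2j+1}\tr\Theta^{2j+1},\qquad c_j=\frac{(-1)^jj!}{(2j)!\,(2\pi i)^{j+1}}.
\]
The \emph{Chern--Simons form} of a homotopy $G\colon M\times I\to U(n)$ is $\int_IG^*\tau$. The cohomology class of $\tau$ is additive under pointwise products of maps. By Bott periodicity, $ch\,K^0(M)$ consists of the classes of the Chern--Simons forms of loops of maps $M\to U$ based at the constant map $1$.

Let $u_n\in\dK(U(n))$ be the class of $\sE(n)$ minus the trivial bundle, under the natural isomorphism of \cite[\S4.2.2]{S}. For $g\colon M\to U(n)$ put $[g]=g^*u_n$. This class has curvature $g^*\tau$, and its underlying class is the homotopy class of $g$. Moreover
\begin{equation}\label{eq:sum}
[1]=0,\qquad[g\oplus h]=[g]+[h],\qquad[g^{-1}]=-[g].
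\end{equation}
These identities hold on compact manifolds by \cite[\S4.1.2]{S}. They are pulled back from products of unitary groups, so they hold on every $M$.

\subsection{Cycles and concordances}

\begin{definition}
A \emph{cycle} of rank $n$ on $M$ is a pair $x=(g,A)$. Here $g\colon M\to U(n)$, and $(A_t)_{t\in[0,1]}$ is a smooth path of $\fu(n)$-valued $1$-forms on $M$, equal to $0$ for $t$ near $0$ and to $g^{-1}dg$ for $t$ near $1$. Regarding $d+A$ as a connection over $M\times[0,1]$, the \emph{string form} of $x$ is the closed odd form
\[
\CS(x)=\int_0^1\iota_{\partial_t}\Ch(d+A)\,dt.
\]
A \emph{concordance} from $x_0$ to $x_1$ is a cycle $Z$ on $M\times I$ that restricts to $x_0$ and $x_1$ at the ends. Its \emph{potential} is $S(Z)=\int_I\CS(Z)$. One writes $x_0\sim x_1$ if there is such a $Z$ with exact potential.
\end{definition}

Concordances can be reversed and, once made constant near their ends, concatenated. So $\sim$ is an equivalence relation.

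\begin{remark}\label{rem:thin}
Suppose that a concordance has the form $A_{s,t}=C_{b(s,t)}$, where $C$ is a path of connections on $M$ and $b$ is a real function. Its Chern character form is pulled back from the product of $M$ with an interval, so it has no $ds\wedge dt$ term and the potential vanishes. In particular a cycle is equivalent to each of its reparametrisations.
\end{remark}

Fix a function $\beta$ on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The \emph{canonical cycle} of $g$ is $c(g)=(g,\beta(t)g^{-1}dg)$, and its string form is $g^*\tau$ \cite[\S4.1.1]{S}. The trivial cycle $c(1)$ is denoted $e$.

\begin{lemma}\label{lem:dict}
$\Struct_n(M)$ is the set of equivalence classes of cycles of rank $n$. Under this identification the string forms agree, and $g^*\sE(n)$ corresponds to $c(g)$.
\end{lemma}

\begin{proof}
The geometric caloron correspondence \cite[\S3.3.1]{S} is local on $M$. It identifies an $\Omega$ vector bundle carrying a based module connection and a Higgs field with a Hermitian bundle over $M\times S^1$ carrying a unitary connection and a parallel unitary frame along $M\times\{0\}$. Parametrise the circle by $t=1-\theta/2\pi$ and transport the frame from $t=0$. The connection becomes a path $A_t$ from $0$ to $g^{-1}dg$, where $g$ is the Higgs field holonomy. With this parametrisation the string form of \cite{S} is $\CS(g,A)$, and the standard data on the path fibration \cite[\S1.2.1]{S} give a path of scalar multiples of $g^{-1}dg$. Conversely, a cycle glues to a framed bundle with connection.

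A path of connective data on a fixed $\Omega$ vector bundle is a choice of data over $M\times I$ with no component along $I$. Its string potential is the integral of the string form over $I$ \cite[\S4.1.2]{S}. Arbitrary data over $M\times I$ can be put in this form by parallel transport along $I$. So two structured bundles are isomorphic exactly when they are the ends of data over $M\times I$ with exact potential.

Finally, one may reparametrise the circle so that all paths are constant near their ends. This changes no string form and, by Remark \ref{rem:thin}, no class.
\end{proof}

For $x=(g,A)$, let $\chi(x)$ be the potential of the straight line from $c(g)$ to $x$. This even form is natural in $M$ and additive under block sum, and Stokes' theorem gives
\[
\CS(x)=g^*\tau+d\chi(x).
\]
Apply this identity to a concordance $Z$ from $x_0$ to $x_1$ with underlying homotopy $G$, and integrate over $I$. The result is
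\begin{equation}\label{eq:pot}
S(Z)\equiv\int_IG^*\tau+\chi(x_1)-\chi(x_0).
\end{equation}

\begin{definition}
$P_n(M)$ is the set of pairs $(g,\omega)$, with $g\colon M\to U(n)$ and $\omega\in\Omega^{even}(M)$, modulo the following relation. Two pairs $(g_0,\omega_0)$ and $(g_1,\omega_1)$ are identified if some homotopy $G\colon M\times I\to U(n)$ from $g_0$ to $g_1$ satisfies $\int_IG^*\tau+\omega_1-\omega_0\equiv0$.
\end{definition}

\begin{lemma}\label{lem:inj}
The assignment $x=(g,A)\mapsto(g,\chi(x))$ is a well-defined injection $\Struct_n(M)\to P_n(M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pot} it suffices to show that, for cycles $(g_0,A^0)$ and $(g_1,A^1)$, every homotopy $G$ from $g_0$ to $g_1$ underlies a concordance between them. One such concordance is
\[
\beta\,G^{-1}dG+(1-s)\big(A^0-\beta\,g_0^{-1}dg_0\big)+s\big(A^1-\beta\,g_1^{-1}dg_1\big).\qedhere
\]
\end{proof}

By \eqref{eq:homotopy} the formula
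\[
\kappa(g,\omega)=[g]+a(\omega)
\]
defines a map $P_n(M)\to\dK(M)$. Its composite with the injection above is also written $\kappa$. It is natural, satisfies $R\,\kappa(x)=\CS(x)$, and sends $\sE(n)$ to $u_n$. These three properties determine $\kappa$, by \eqref{eq:homotopy} applied to the straight line from $c(g)$ to $x$. Hence for compact $M$ it is the class furnished by the stable $\Omega$ model.

\subsection{Concatenation}

For cycles $x=(g,A)$ and $y=(h,B)$ of rank $n$, define
\[
x*y=(gh,\ B\text{ followed by }A^h),
\]
with both paths run at double speed. Gauge invariance of $\Ch$ gives $\CS(x*y)=\CS(x)+\CS(y)$. Applied over $M\times I$, this shows that potentials add under $*$, so $*$ descends to $\Struct_n(M)$.

\begin{proposition}\label{prop:group}
$(\Struct_n(M),*)$ is a group and $\kappa$ is a homomorphism.
\end{proposition}

\begin{proof}
Up to reparametrisation, $*$ is associative with unit $e$. Put $\bar x=(g^{-1},(A_{1-t})^{g^{-1}})$. Then $\bar x*x$ runs along $A$ and back again, so $\bar x*x\sim e$ by Remark \ref{rem:thin}.

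Next one checks that $y\oplus e\sim e\oplus y$, by the rotation argument of \cite{TWZ}. Put $\tilde h=h\oplus1$, $Y=\frac\pi2\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\rho=\exp(sY)$. On $M\times I$ consider the path
\[
C_t=(B_t\oplus0)-\big((1-\beta(t))Y+\beta(t)\tilde h^{-1}Y\tilde h\big)\,ds.
\]
Then $(\rho^{-1}\tilde h\rho,C^\rho)$ is a concordance from $y\oplus e$ to $e\oplus y$, and its Chern character form is that of $C$. In the curvature of $C$, the terms containing $ds$ are block off-diagonal and the others are block diagonal. So $\Ch$ has no term containing $ds$, and the potential vanishes.

It follows that
\[
(x*y)\oplus e=(x\oplus e)*(y\oplus e)\sim(x\oplus e)*(e\oplus y)\sim x\oplus y,
\]
where the last step reparametrises the two blocks separately. By \eqref{eq:sum}, $\kappa$ is additive under block sum and $\kappa(e)=0$. Therefore $\kappa(x*y)=\kappa(x)+\kappa(y)$.
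\end{proof}

\section{The $\Omega$ model in finite rank}\label{S:range}

The injection of Lemma \ref{lem:inj} is now shown to be a bijection in every rank. Once this is known, Theorem A becomes a question about the connectivity of $U(n)\subset U$.

\subsection{String potentials in rank one}

Let $x=(g,A)$ be a cycle and let $y=(1,B)$ be a cycle with trivial holonomy. Apply $*$ to the two straight lines defining $\chi(x)$ and $\chi(y)$. This gives a concordance from $c(g)*e$, a reparametrisation of $c(g)$, to $x*y$. Its underlying homotopy is constant, so \eqref{eq:pot} gives
\begin{equation}\label{eq:add}
\chi(x*y)\equiv\chi(x)+\chi(y).
\end{equation}

\begin{proposition}\label{prop:rankone}
Let $\omega$ be an even form on $M$ with no component of degree zero. There is a cycle $y=(1,B)$ of rank one with $\chi(y)\equiv\omega$.
\end{proposition}

\begin{proof}
Take $k\geq1$ and functions $f,x_1,\dots,x_{2k}$ on $M$. Put
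\[
\alpha=f\,dx_1,\qquad\zeta=dx_2,\qquad\lambda=\sum_{l=2}^kx_{2l-1}\,dx_{2l}.
\]
On $M\times\RR^3$, with coordinates $(u,v,w)$ on the second factor, consider the abelian connection $2\pi i(u\alpha+v\zeta+w\lambda)$. A loop in $\RR^3$ based at the origin and constant near its ends determines a cycle $y=(1,B)$. A null-homotopy of the loop determines a concordance from $e$ to $y$. By \eqref{eq:pot}, $\chi(y)$ is, up to sign and exact forms, the integral of $\Ch$ over the null-homotopy.

Choose the loop that runs along the $w$-axis to $(0,0,1)$, then round a curve of area one in the plane $w=1$, then back along the axis. Contract it by first shrinking the planar curve and then retracting the segment. The second stage contributes nothing, by Remark \ref{rem:thin}. On the plane $w=1$,
\[
\Ch=\exp\big(d\lambda+u\,d\alpha+du\wedge\alpha+dv\wedge\zeta\big).
\]
The coefficient of $du\wedge dv$ is $-\alpha\wedge\zeta\wedge\exp(d\lambda+u\,d\alpha)$. As $\alpha\wedge d\alpha=0$, this equals $-\alpha\wedge\zeta\wedge\exp(d\lambda)$ and does not depend on $(u,v)$. With the appropriate orientation of the curve, one obtains
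\[
\chi(y)\equiv f\,dx_1\wedge dx_2\wedge\prod_{l=2}^k\big(1+dx_{2l-1}\wedge dx_{2l}\big).
\]
The right side is $f\,dx_1\wedge\dots\wedge dx_{2k}$ plus terms whose degrees are positive and smaller than $2k$.

Embed $M$ in a Euclidean space. The exterior powers of the ambient cotangent bundle surject onto those of $M$, so every $2k$-form on $M$ is a \emph{finite} sum of terms $f\,dx_1\wedge\dots\wedge dx_{2k}$. By \eqref{eq:add}, the forms $\chi(y)$ are closed under addition modulo exact forms. The result follows by induction on the top degree of $\omega$.
\end{proof}

\begin{theorem}\label{thm:class}
For every manifold $M$ and every $n\geq1$, the map $\Struct_n(M)\to P_n(M)$ is a bijection.
\end{theorem}

\begin{proof}
Only surjectivity remains. Given $(g,\omega)$, let $f$ be the degree zero component of $\omega$ and put $G=g\exp(2\pi isf/n)$. The degree zero component of $\int_IG^*\tau$ is $f$. So the equivalent pair $(G|_{s=1},\,\omega-\int_IG^*\tau)$ has no such component, and one may assume that $f=0$.

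Take $y$ from Proposition \ref{prop:rankone} and include it in rank $n$ by block sum with a trivial cycle. By \eqref{eq:add}, $c(g)*y$ maps to $(g,\omega)$.
\end{proof}

\subsection{The stable range}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:group} and Theorem \ref{thm:class}, it remains to study $\kappa\colon P_n(M)\to\dK(M)$. Recall that $\pi_k(U,U(n))=0$ for $k\leq2n$, and that $M$ has the homotopy type of a CW complex of dimension at most $m$. Hence maps $M\to U$ deform into $U(n)$ if $m\leq2n$. If $m+1\leq2n$, homotopies between maps into $U(n)$ deform into $U(n)$ relative to their ends. The resulting maps may be taken to be smooth.

\textbf{Surjectivity.} Let $m\leq2n$ and $z\in\dK(M)$. Represent $\delta(z)$ by $g\colon M\to U(n)$. By \eqref{eq:exact}, $z=[g]+a(\omega)$ for some $\omega$.

\textbf{Injectivity.} Let $m\leq2n-1$ and suppose that $\kappa(g_0,\omega_0)=\kappa(g_1,\omega_1)$. The maps $g_0$ and $g_1$ are homotopic in $U$, so there is a homotopy $G$ between them in $U(n)$. By \eqref{eq:homotopy}, the form
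\[
\nu=\int_IG^*\tau+\omega_1-\omega_0
\]
satisfies $a(\nu)=0$, so its class lies in $ch\,K^0(M)$. Therefore $-\nu\equiv\int_I\Gamma^*\tau$ for a loop of maps $\Gamma$ based at $1$, and $\Gamma$ may be deformed into $U(n)$. Additivity of the class of $\tau$ gives $\int_I(g_1\Gamma)^*\tau\equiv-\nu$. The homotopy $G$ followed by $g_1\Gamma$ now identifies the two pairs in $P_n(M)$.

\textbf{Sharpness.} By the Amitsur--Levitzki theorem \cite{AL}, $\Theta^{2n}=0$ on $U(n)$. So $\tau$ has no component of degree greater than $2n-1$ there. A generator of $K^{-1}(S^{2n+1})$ has non-zero Chern character in degree $2n+1$, so none of its lifts is in the image of $\kappa$.

On $S^{2n}$, let $\omega$ be a $2n$-form representing the Chern character of the Bott element. Then $\kappa(1,\omega)=\kappa(1,0)$. These pairs are distinct in $P_n(S^{2n})$, because $\omega$ is not exact and no form $\int_IG^*\tau$ has a component of degree $2n$.
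\end{proof}

\begin{remark}
Both failures persist on products of these spheres with tori, since the sphere is a retract of the product. So in dimension $m\geq1$ the least rank that always represents every class is $\lceil m/2\rceil$. The least rank for which $\kappa$ is always an isomorphism is $\lceil(m+1)/2\rceil$.
\end{remark}

\section{The canonical bundles}\label{S:canonical}

A cycle depends on infinitely many functions on $M$, which is why rank one was enough in Proposition \ref{prop:rankone}. A canonical cycle depends on only $n^2$ functions. This section shows that this count predicts the necessary rank up to a constant factor. Throughout, $M$ is compact of dimension $m\geq2$.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If every exact odd form on a non-empty $M$ equals $g^*\tau$ for some $g\colon M\to U(n)$, then $n^2\geq2^{m-2}$.
\end{proposition}

\begin{proof}
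Choose coordinates centred at an interior point, and fix $r\geq0$. Consider the forms
\[
d\Big(x_1\sum_Jf_J\,dx^J\Big),
\]
where $J$ runs over the $2^{m-2}$ subsets of $\{2,\dots,m\}$ of even size and the $f_J$ are polynomials of degree at most $r$. Their coefficients have degree at most $r$, and contraction with $\partial_1$ recovers each $\partial_1(x_1f_J)$, hence each $f_J$. So their $r$-jets at the origin form a vector space $E$ of dimension $2^{m-2}\binom{r+m}m$. After cutting off the primitives, all of these jets come from exact forms on $M$.

The $r$-jet of $g^*\tau$ is a smooth function of the $(r+1)$-jet of $g$, which ranges over a manifold of dimension $n^2\binom{r+1+m}m$. By hypothesis the image of this function contains $E$. Compose with a linear projection onto $E$ and apply Sard's theorem. This gives
\[
n^2\binom{r+1+m}m\geq2^{m-2}\binom{r+m}m,
\]
and the result follows as $r\to\infty$.
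\end{proof}

\subsection{The upper bound}

For matrices $A_1,\dots,A_m$ and $J=\{j_1<\dots<j_k\}$, put
\[
A_J=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,A_{j_{\sigma(1)}}\cdots A_{j_{\sigma(k)}},\qquad A_\emptyset=1.
\]
Thus $A=\sum_jA_j\,dx_j$ satisfies $A^k=\sum_{|J|=k}A_J\,dx^J$.

\begin{definition}
The tuple $(A_1,\dots,A_m)$, or the matrix-valued covector $A$, is \emph{free} if the $2^m$ matrices $A_J$ are linearly independent over $\CC$.
\end{definition}

Freeness is an open condition and does not depend on the basis of $\RR^m$. If $A\in\Hom(\RR^m,\fu(N))$ is free, then the real linear map
\begin{equation}\label{eq:L}
L_A\colon\fu(N)\longrightarrow\Lambda^{even}(\RR^m)^*,\qquad\xi\longmapsto\sum_jc_j\tr(\xi A^{2j})
\end{equation}
is surjective. Indeed its complexification is surjective, since the trace pairing is non-degenerate. From now on take
\[
N=2^{\lfloor m/2\rfloor}+2^{\lceil m/2\rceil}+6m.
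\]
By Proposition \ref{prop:codim} with $c=3m$, the non-free elements of $\Hom(\RR^m,\fu(N))$ form a finite union of submanifolds of codimension greater than $3m$.

\begin{proposition}\label{prop:upper}
Let $\omega$ be an even form on $M$ with no component of degree zero. There are maps $h\colon M\to U(N)$ and $\psi\colon M\to\fu(N)$ such that
\[
\int_I(he^{s\psi})^*\tau\equiv\omega.
\]
\end{proposition}

\begin{proof}
A compact manifold with corners embeds in a closed manifold of the same dimension, and $\omega$ extends to it. So one may assume that $M$ is closed. The plan is to let $h$ oscillate so quickly that $\omega$ becomes a small perturbation.

\textbf{Fast variables.} Choose an immersion $\varphi\colon M\to\RR^{2m}$. Put $X=M\times(\RR/\ZZ)^{2m}$, with coordinates $y_l$ on the torus. Let $V\to X$ be the pullback of $TM$, and let $\cA$ be the algebra of sections of $\Lambda^\bullet V^*$. For $\eps\in\RR$ define a bundle map $b_\eps\colon V\to TX$ and a derivation $D_\eps$ of $\cA$ by
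\[
b_\eps(v)=(\eps v,\,d\varphi(v)),\qquad D_\eps=\eps\,d_M+\sum_ld\varphi_l\wedge\frac\partial{\partial y_l}.
\]
Then $D_\eps^2=0$, and the algebra map $b_\eps^*\colon\Omega^\bullet(X)\to\cA$ satisfies $b_\eps^*d=D_\eps b_\eps^*$ on functions. It follows that
\begin{equation}\label{eq:chain}
b_\eps^*d=D_\eps b_\eps^*
\end{equation}
on all forms.

For $H\colon X\to U(N)$ write $A_\eps(H)=b_\eps^*(H^{-1}dH)$. Since $b_0$ is injective, passing from the $1$-jet of $H$ to $A_0(H)$ is a submersion from $J^1(X,U(N))$ to the bundle $\Hom(V,\fu(N))$. The jets with non-free image therefore form a countable union of submanifolds of codimension greater than $3m=\dim X$. By Thom's jet transversality theorem there is an $H$ for which $A_0(H)$ is free at every point of $X$. Fix such an $H$.

\textbf{Linearisation.} For $\xi\colon X\to\fu(N)$ put
\[
T(\xi)=\int_I(He^{s\xi})^*\tau\in\Omega^{even}(X).
\]
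This is a non-linear differential operator of first order in $\xi$, and $T(0)=0$. To differentiate it in the direction $\dot\xi$, pull $\tau$ back by $H\exp(s(\xi+u\dot\xi))$ and write the result as
\[
\alpha_0+ds\wedge\alpha_s+du\wedge\alpha_u+ds\wedge du\wedge\alpha_{su},
\]
with coefficients that are forms on $X$. Closedness of $\tau$ gives $\partial_u\alpha_s=\partial_s\alpha_u+d_X\alpha_{su}$, and $\alpha_u$ vanishes at $s=0$. Integrate over $s$, set $u=0$ and use \eqref{eq:chain}. One finds
\begin{equation}\label{eq:lin}
b_\eps^*\,DT(\xi)\dot\xi=L_{\eps,\xi}\dot\xi+D_\eps b_\eps^*B(\xi,\dot\xi).
\end{equation}
Here $B(\xi,\dot\xi)=\int_0^1\alpha_{su}|_{u=0}\,ds$ is a differential operator that is linear in $\dot\xi$, and $L_{\eps,\xi}$ is the bundle map
\[
L_{\eps,\xi}\dot\xi=L_{A_\eps(He^\xi)}\big(e^{-\xi}\,\partial_ue^{\xi+u\dot\xi}|_{u=0}\big).
\]
By \eqref{eq:L} and the choice of $H$, the map $L_{0,0}$ is onto $\Lambda^{even}V^*$. As $X$ is compact, the same holds for $L_{\eps,\xi}$ whenever $|\eps|$ and $\|\xi\|_{C^1}$ are small.

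\textbf{Inversion.} On this neighbourhood of the origin in $\RR\times C^\infty(X,\fu(N))\times\cA^{odd}$, define
\[
P(\eps,\xi,\eta)=\big(\eps,\ b_\eps^*T(\xi)+D_\eps\eta\big)\in\RR\times\cA^{even}.
\]
Let $Q(\eps,\xi,\eta)$ be the $\eps$-derivative of the second component, and abbreviate $L_{\eps,\xi}$ to $L$. By \eqref{eq:lin}, the equation $DP(\eps,\xi,\eta)(\dot\eps,\dot\xi,\dot\eta)=(\dot\eps,\mu)$ is solved by
\[
\dot\xi=L^*(LL^*)^{-1}(\mu-\dot\eps\,Q),\qquad\dot\eta=-b_\eps^*B(\xi,\dot\xi),
\]
where adjoints are taken in fixed bundle metrics. Both $P$ and this family of right inverses are differential operators depending smoothly on $\eps$ and $\dot\eps$, so they are smooth tame maps. By Theorem \ref{thm:nm}, the image of $P$ contains a neighbourhood of $P(0,0,0)=(0,0)$.

Write $\omega=\sum_{j\geq1}\omega_{2j}$, and regard each $\omega_{2j}$ as an element of $\cA$ that is independent of $y$. The sum $\sum_j\eps^{2j}\omega_{2j}$ tends to $0$ in $C^\infty$ as $\eps\to0$, because there is no term with $j=0$. Hence for some $\eps>0$ there are $\xi$ and $\eta$ with
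\begin{equation}\label{eq:solved}
b_\eps^*T(\xi)+D_\eps\eta=\sum_{j\geq1}\eps^{2j}\omega_{2j}.
\end{equation}

\textbf{Return to $M$.} Let $\gamma(x)=(x,\varphi(x)/\eps)\in X$. Evaluating an element of $\cA$ along $\gamma$ gives a form on $M$. Since $b_\eps=\eps\,d\gamma$ along $\gamma$, this evaluation takes $b_\eps^*\alpha$ to $\eps^k\gamma^*\alpha$ for every $k$-form $\alpha$. It takes $D_\eps\eta$ to the exact form $\eps\,d(\eta\circ\gamma)$. Evaluate \eqref{eq:solved} along $\gamma$ and divide its degree $2j$ part by $\eps^{2j}$, for each $j\geq0$. This gives $\gamma^*T(\xi)\equiv\omega$, so $h=H\circ\gamma$ and $\psi=\xi\circ\gamma$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
The map in question is $g\mapsto[g]$. If it is surjective, then every exact odd form $d\omega=R\,a(\omega)$ equals $g^*\tau$ for some $g$. So the first part follows from Proposition \ref{prop:lower}.

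For the second part, take $z\in\dK(M)$. Theorem A gives $z=[g_0]+a(\omega)$ with $g_0\colon M\to U(\lceil m/2\rceil)$. As in the proof of Theorem \ref{thm:class}, one may assume that $\omega$ has no component of degree zero. With $h$ and $\psi$ from Proposition \ref{prop:upper}, the homotopy formula gives $[he^\psi]-[h]=a(\omega)$. So by \eqref{eq:sum},
\[
z=\big[\,g_0\oplus he^\psi\oplus h^{-1}\,\big].
\]
The rank of this map is $\lceil m/2\rceil+2N\leq2^{\lfloor m/2\rfloor+1}+2^{\lceil m/2\rceil+1}+13m$. Adding an identity block covers all larger $n$.

Finally, $m\leq2n-1$ for these $n$, so $\kappa$ is injective on $P_n(M)$. Thus $[g]=[g']$ exactly when $(g,0)=(g',0)$ in $P_n(M)$, which is the stated condition.
\end{proof}

\section*{Conclusions and further work}

Odd differential $K$-theory is given by structured $\Omega$ vector bundles of a single rank, in exactly the range suggested by topology. Outside that range, Theorem \ref{thm:class} still classifies these bundles.

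The canonical bundles behave differently. On a compact manifold, Theorems A and B show that every structured bundle of rank $n$ is a pullback of $\sE(n)$ once $n\geq3\sqrt2\cdot2^{m/2}+13m$. This fails for every $n<2^{m/2-1}$, since by Theorem \ref{thm:class} each exact odd form is a string form in rank $n$, while by Proposition \ref{prop:lower} some such form is not $g^*\tau$ for any $g$.

Two questions are left open. The constant in Theorem B is located only between $\frac12$ and $3\sqrt2$, and the upper bound is proved only for compact manifolds.

\appendix

\section{Alternating products of matrices}\label{app:alg}

This appendix proves the codimension estimate used in Section \ref{S:canonical}. All vector spaces are complex.

\begin{lemma}\label{lem:cyclic}
Let $W$ have dimension $2^p+c$, with $c\geq0$, and fix $0\neq v\in W$. The tuples $B\in\End(W)^p$ for which the $2^p$ vectors $B_Jv$ are dependent form an algebraic set of codimension at least $c+1$.
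\end{lemma}

\begin{proof}
Write $v_J=B_Jv$, so that
\begin{equation}\label{eq:rec}
v_J=\sum_{j\in J}\pm B_j\,v_{J\setminus j}\qquad(J\neq\emptyset).
\end{equation}
List the subsets as $J_0=\emptyset,J_1,\dots,J_{2^p-1}$ in order of non-decreasing size. For $r\geq1$, let $O_r$ be the open set of tuples for which $v_{J_0},\dots,v_{J_{r-1}}$ are independent. Over $O_r$ the quotient of $W$ by their span is a vector bundle of rank $\dim W-r\geq c+1$, and $v_{J_r}$ defines a section of it. The set in the statement is the union of the zero sets of these sections. It suffices to show that each section is transverse to zero.

Fix $B\in O_r$ and $j\in J_r$. Choose a covector $\ell$ that is $1$ on $v_{J_r\setminus j}$ and $0$ on the other vectors among $v_{J_0},\dots,v_{J_{r-1}}$. Replace $B_j$ by $B_j+y\otimes\ell$, with $y\in W$. By \eqref{eq:rec} and induction on size, the vectors $v_{J_0},\dots,v_{J_{r-1}}$ do not change, while $v_{J_r}$ changes by $\pm y$. As $y$ is arbitrary, this proves transversality.
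\end{proof}

\begin{proposition}\label{prop:codim}
Let $m=p+q$ and $N=2^p+2^q+2c$. The set $\Sigma\subset\gl_N(\CC)^m$ of non-free tuples has codimension at least $c+1$. Its intersection with $\fu(N)^m$ is a finite union of submanifolds of real codimension at least $c+1$.
\end{proposition}

\begin{proof}
Write $\CC^N=W_1\oplus W_2$, with $\dim W_1=2^p+c$ and $\dim W_2=2^q+c$. Fix non-zero $v\in W_1$ and $w\in W_2^*$. Given $B_1,\dots,B_p\in\End(W_1)$ and $B_{p+1},\dots,B_m\in\End(W_2)$, define
\[
A_j(y_1,y_2)=(B_jy_1,\,0)\quad(j\leq p),\qquad
A_k(y_1,y_2)=\big(w(B_ky_2)\,v,\ B_ky_2\big)\quad(k>p).
\]
These tuples form a linear subspace $\mathcal L\subset\gl_N(\CC)^m$, parametrised isomorphically by $B$.

Since $A_kA_j=0$ for $j\leq p<k$, one has $A_{J\cup K}=A_JA_K$ for $J\subset\{1,\dots,p\}$ and $K\subset\{p+1,\dots,m\}$. If $K=\emptyset$, this matrix sends $v$ to $B_Jv$. If $K\neq\emptyset$, it annihilates $W_1$, and its block $W_2\to W_1$ is $(B_Jv)\otimes(w\circ B_K)$.

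Suppose that the vectors $B_Jv$ are independent and that the covectors $w\circ B_K$ are independent. Applying a linear relation among the $A_{J\cup K}$ to $v$ shows that the coefficients with $K=\emptyset$ vanish. The block $W_2\to W_1$ then shows that the remaining coefficients vanish. So $A$ is free. By Lemma \ref{lem:cyclic}, applied to $W_1$ and, after transposing, to $W_2^*$, the set $\Sigma\cap\mathcal L$ has codimension at least $c+1$ in $\mathcal L$.

The set $\Sigma$ is an algebraic cone, so each of its irreducible components contains $0$ and hence meets $\mathcal L$. By the affine dimension theorem, the codimension of the component is at least the codimension in $\mathcal L$ of its intersection with $\mathcal L$. This proves the first claim.

For the second, $\fu(N)^m$ is a real form of $\gl_N(\CC)^m$. Its intersection with $\Sigma$ is therefore a real algebraic set of dimension at most $\dim_\CC\Sigma$, and such a set is a finite union of submanifolds.
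\end{proof}

\section{The Nash--Moser theorem}\label{app:nm}

The smooth sections of a vector bundle over a closed manifold form a tame Fr\'echet space, as do finite products of such spaces and copies of $\RR$. Non-linear partial differential operators between these spaces are smooth tame maps, and so are their composites \cite[Part II]{H}. The result used in Proposition \ref{prop:upper} is the following.

\begin{theorem}[{\cite[Part III, Theorem 1.1.3]{H}}]\label{thm:nm}
Let $F$ and $G$ be tame Fr\'echet spaces, let $O\subset F$ be open, and let $P\colon O\to G$ be a smooth tame map. Suppose that $DP(f)$ is surjective for every $f\in O$, with a smooth tame family of right inverses $O\times G\to F$. Then $P$ is locally surjective. In particular $P(O)$ contains a neighbourhood of $P(f)$ for every $f\in O$.
\end{theorem}

\end{document}
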